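# A Fourth Moment Theorem with Optimal Rates for All Holomorphic Functionals of Gaussian Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fourth Moment Theorem can already fail on the sum of two Wiener chaoses. We show that it holds for every holomorphic functional of a complex Gaussian field, with no condition on the chaos expansion. If $F$ is such a functional, centered and of unit variance, then $E|F|^4\ge2$, and the total variation distance from $F$ to the complex Gaussian is at most an absolute constant times $\sqrt{E|F|^4-2}$. This rate is optimal. We also obtain multidimensional bounds and a Peccati–Tudor theorem, in which covariances may fluctuate or degenerate. Our tools are Hankel matrices, triangular truncation and two Stein identities of second order. As an application, we prove a fourth moment theorem for random multiplicative sums with complex coefficients.

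## 1. Introduction

Consider a centered functional $F$ of a Gaussian field and a Gaussian variable $Z$ with the same covariance. If $F$ lies in a fixed Wiener chaos, the Fourth Moment Theorem of Nualart and Peccati [19] says that $F$ is close to $Z$ once its fourth cumulant is small. Peccati and Tudor [20] extended this to vectors. Nourdin and Peccati [16] and Nourdin, Peccati and Réveillac [18] made it quantitative through the bound
$$d_W(F,Z)\lesssim\Delta_\Gamma(F):=\Big(\sum_{i,k}\operatorname{Var}\langle DF_i,-DL^{-1}F_k\rangle\Big)^{1/2}.\tag{1.1}$$
Campese [4] gave conditions under which $\Delta_\Gamma$ is the exact rate for vectors. The optimal rate for a single multiple integral was found in [17]. For complex multiple integrals, see [5, 7, 8, 9].

In these works, the passage from $\Delta_\Gamma$ to the fourth moment requires each component to lie in a single chaos. Basse-O'Connor, Kramer-Bang and Svendsen [2] went beyond this. They treated sums of two chaoses of opposite parity and certain sums of independent terms. They also found a non-Gaussian counterexample of orders one and three, and asked when a fourth moment theorem holds for variables with arbitrary chaos expansions.

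We show that holomorphy alone is sufficient. (Its possible usefulness in this context was suggested in [5].) Our main result, Theorem 3.1, states that every centered holomorphic functional with $E|F|^2=1$ satisfies
$$E|F|^4\ge2\qquad\text{and}\qquad d_{TV}(F,Z)\le c\sqrt{E|F|^4-2},\tag{1.2}$$
where $c$ is an absolute constant. The functional may have infinitely many dependent chaos components. No Malliavin differentiability and no moment beyond the fourth is assumed.

Theorem 3.2 gives the same rate for vectors, in smooth and Wasserstein distances. We do not obtain a total variation bound for vectors. Theorem 4.1 transfers the result to Dirichlet polynomials, and Corollary 4.2 extends the fourth moment criterion of Soundararajan and Xu [21] from indicator weights to complex weights.

The proof has three steps.

1. We write the fourth cumulant $\kappa$ as a sum of squares involving a Hankel matrix. Hankel forms on Fock space were studied in [12]. For the identities between Schatten norms and $L^p$ norms from which we start, see [13].
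2. We observe that $L^{-1}$ acts on this matrix as an average of triangular truncations. These are bounded in the Schatten 4-norm, uniformly in the degree. Inserted in (1.1), this gives the rate $\kappa^{1/4}$.
3. The bound (1.1) can give nothing better (Section 5.2). We therefore replace it by two Stein identities of second order, in which the dominant part of the Stein kernel appears only quadratically. This yields $\kappa^{1/2}$.

Section 2 collects notation and tools. The main results are stated and proved in Section 3, Dirichlet polynomials are treated in Section 4, and Section 5 contains examples.

## 2. Preliminaries

### 2.1. Notation and metrics

The letter $c$ denotes a positive absolute constant that may change from line to line. We write $|\cdot|$ for the Euclidean norm of a vector, matrix or array, and $\|Y\|=(E|Y|^2)^{1/2}$ for a random array $Y$. The Schatten 4-norm of a matrix is $\|M\|_4=|M^*M|^{1/2}$. It satisfies $|MN^*|\le\|M\|_4\|N\|_4$.

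The Wirtinger derivatives are $\partial_j$ and $\bar\partial_j$. The array of all real partial derivatives of order $k$ is $D^k\varphi$. An array of Wirtinger derivatives of order $k$ of a given type has norm at most $|D^k\varphi|$.

We write $\mathcal{CN}(0,C)$ for the circularly symmetric Gaussian law with $E[Z_i\bar Z_k]=C_{ik}$. The Wasserstein distance $d_W(F,Z)$ is the supremum of $|E\varphi(F)-E\varphi(Z)|$ over real 1-Lipschitz functions. The total variation distance $d_{TV}(F,Z)$ is half the supremum over real $\varphi\in C_c^\infty$ with $|\varphi|\le1$.

Let $\varphi$ be 1-Lipschitz and $W\sim\mathcal{CN}(0,\Sigma)$ with $\Sigma\ge\lambda I$. Gaussian integration by parts and Bessel's inequality, applied to each component of $D\varphi$, give
$$|D^k_\zeta\,E\varphi(\zeta+W)|\le c\,\lambda^{-(k-1)/2},\qquad k=2,3,4.\tag{2.1}$$

### 2.2. Holomorphic functionals

Let $z=(z_j)_{j\ge1}$ be independent $\mathcal{CN}(0,1)$ variables, that is, the coordinates of a complex isonormal process. For $C^1$ functions $X$ of finitely many coordinates, with polynomially bounded derivatives,
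$$E[\bar z_jX]=E[\partial_jX],\qquad E[z_jX]=E[\bar\partial_jX].\tag{2.2}$$

**Definition 2.1.** A *holomorphic functional* is an element of the $L^2$-closure $\mathcal H$ of the polynomials in $z_1,z_2,\dots$. We put $\mathcal H^4=\mathcal H\cap L^4$.

Thus $\mathcal H$ is the Segal–Bargmann space, the sum of all complex chaoses of type $(q,0)$. It contains every square-integrable entire function of finitely many coordinates.

Polynomials are dense in $\mathcal H^4$ for the $L^4$ norm. Indeed, $E[F\mid z_1,\dots,z_n]\to F$ in $L^4$. For a function of finitely many coordinates, the Fejér means of $t\mapsto F(e^{it}z)$ are polynomials and converge in $L^4$. Both operations preserve the mean.

For a centered $F\in(\mathcal H^4)^d$ we have $E[F_iF_k]=0$. We set
$$C_{ik}=E[F_i\bar F_k],\qquad\sigma^2=\operatorname{tr}C,\qquad\kappa(F)=E|F|^4-\sigma^4-|C|^2.$$
Then $\kappa(F)=E|F|^4-E|Z|^4$ for $Z\sim\mathcal{CN}(0,C)$.

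### 2.3. Hermite polynomials and Hankel matrices

We now work with $n$ coordinates. The operators $z_j-\bar\partial_j$ and $\bar z_m-\partial_m$ commute. Itô's complex Hermite polynomials [11],
$$h_{\alpha\beta}=\frac{(z-\bar\partial)^\alpha(\bar z-\partial)^\beta1}{\sqrt{\alpha!\,\beta!}},\qquad\alpha,\beta\in\mathbb N_0^n,$$
are orthonormal. For a finitely supported matrix $M$, put $J(M)=\sum M_{\alpha\beta}h_{\alpha\beta}$. Then $\|J(M)\|=|M|$.

The *Hankel matrix* of a holomorphic polynomial $P$ is the symmetric matrix
$$H(P)_{\alpha\mu}=\frac{\partial^{\alpha+\mu}P(0)}{\sqrt{\alpha!\,\mu!}}.$$
Let $\Lambda$ be the diagonal matrix with entries $|\alpha|=\sum_j\alpha_j$.

**Lemma 2.2.** For holomorphic polynomials $P$ and $Q$,
$$P\bar Q=J\big(H(P)H(Q)^*\big),\tag{2.3}$$
$$\sum_j\partial_jP\,\overline{\partial_jQ}=J\big(H(P)\Lambda H(Q)^*\big),\tag{2.4}$$
$$\sum_{j,m}(z_j-\bar\partial_j)(\bar z_m-\partial_m)\big[\partial_jP\,\overline{\partial_mQ}\big]=J\big(\Lambda H(P)H(Q)^*\Lambda\big).\tag{2.5}$$

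*Proof.* The generating function of the Hermite polynomials is
$$\sum_{\alpha,\beta}\frac{s^\alpha t^\beta}{\sqrt{\alpha!\beta!}}h_{\alpha\beta}=e^{s\cdot z+t\cdot\bar z-s\cdot t}.$$
Multiplying by $e^{s\cdot t}$ and comparing coefficients gives (2.3) for monomials, and hence in general. Next,
$$H(\partial_jP)_{\alpha\mu}=\sqrt{\mu_j+1}\,H(P)_{\alpha,\mu+e_j}=\sqrt{\alpha_j+1}\,H(P)_{\alpha+e_j,\mu}.$$
The first equality and (2.3) give (2.4). The second gives (2.5), because $(z_j-\bar\partial_j)h_{\alpha\beta}=\sqrt{\alpha_j+1}\,h_{\alpha+e_j,\beta}$, and likewise in $\beta$. ∎

### 2.4. Triangular truncation

The next lemma follows from Macaev's theorem on triangular truncation [10]. We include the classical argument for the exponent four.

**Lemma 2.3.** Let $M$ be a finite matrix whose rows and columns carry positive labels $x_r$ and $y_s$. Then
$$\Big\|\Big(\frac{y_s}{x_r+y_s}M_{rs}\Big)_{r,s}\Big\|_4\le3\|M\|_4.$$

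*Proof.* If $\xi,\xi'$ are independent standard exponential variables, then $P(x\xi<y\xi')=y/(x+y)$. By averaging, it suffices to bound $T=(M_{rs}1_{\{x_r<y_s\}})$ when no row label equals a column label.

Order the rows and columns together by their labels. In this order, let $L$ be the strictly upper triangular part of the Hermitian matrix $X=\begin{pmatrix}0&M\\M^*&0\end{pmatrix}$. Then $T$ is a submatrix of $L$, and $2L=X+iK$ with $K$ Hermitian. Taking the real part of $\operatorname{tr}L^4=0$ gives
$$\|X\|_4^4+\|K\|_4^4=4\operatorname{tr}X^2K^2+2\operatorname{tr}(XK)^2\le6\|X\|_4^2\|K\|_4^2.$$
Hence $\|K\|_4\le(1+\sqrt2)\|X\|_4$. Since $\|X\|_4=2^{1/4}\|M\|_4$, we get $\|T\|_4\le\|L\|_4\le3\|M\|_4$. ∎

## 3. Main results

**Theorem 3.1 (Fourth Moment Theorem for holomorphic functionals).** Let $F\in\mathcal H^4$ be centered with $E|F|^2=1$, and let $Z\sim\mathcal{CN}(0,1)$. Then $E|F|^4\ge2$, with equality if and only if $F$ is linear in $z$. Moreover,
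$$d_{TV}(F,Z)\le c\sqrt{E|F|^4-2}.$$

**Theorem 3.2 (The multidimensional case).** Let $F\in(\mathcal H^4)^d$ be centered with covariance $C$, and let $Z\sim\mathcal{CN}(0,C)$. Then $\kappa=\kappa(F)\ge0$, and the following bounds hold with $c$ independent of $d$.

a) If $\varphi:\mathbb C^d\to\mathbb R$ is $C^4$ with bounded derivatives of orders one to four, and $M_k=\sup|D^k\varphi|$, then
$$|E\varphi(F)-E\varphi(Z)|\le c\sqrt\kappa\,\big(M_2+\sigma M_3+(|C|+\sqrt\kappa)M_4\big).$$

b) If the smallest eigenvalue $\lambda$ of $C$ is positive, then
$$d_W(F,Z)\le c\,|C|\,\lambda^{-3/2}\sqrt\kappa.$$
In particular, $d_W(F,Z)\le c\sqrt{d\kappa}$ when $C=I$.

**Corollary 3.3 (Peccati–Tudor theorem for fluctuating covariances).** Let $F_n\in(\mathcal H^4)^d$ be centered with bounded covariances $C_n$, and let $Z_n\sim\mathcal{CN}(0,C_n)$. If
$$E|F_{i,n}|^4-2\big(E|F_{i,n}|^2\big)^2\to0\qquad(1\le i\le d),$$
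then $d_W(F_n,Z_n)\to0$. The converse holds if $(|F_n|^4)$ is uniformly integrable.

All inequalities in the two theorems pass to $L^4$-limits, one test function at a time. In Sections 3.1–3.4 we may therefore assume that $F$ is a centered polynomial, unless stated otherwise.

### 3.1. The fourth cumulant as a sum of squares

Separating the index $0$ from the others, write
$$H_i:=H(F_i)=\begin{pmatrix}0&f_i^T\\f_i&A_i\end{pmatrix}.$$
The vector $f_i$ lists the coefficients of $F_i$ in the orthonormal system $z^\alpha/\sqrt{\alpha!}$, so $C_{ik}=f_i^T\bar f_k$. Let $\mathbf A$ be the matrix obtained by stacking $A_1,\dots,A_d$ vertically.

**Proposition 3.4.** We have
$$\kappa(F)=\|\mathbf A\|_4^4+2\sum_{i,k}|A_i\bar f_k|^2+2\Big|\sum_iA_i\bar f_i\Big|^2.\tag{3.1}$$

*Proof.* By (2.3),
$$E|F|^4=\sum_{i,k}\|F_i\bar F_k\|^2=\sum_{i,k}|H_iH_k^*|^2=\Big|\sum_iH_i^*H_i\Big|^2.$$
Put $S=\sum_i\bar f_if_i^T$ and $p=\sum_iA_i^*f_i$. Then
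$$\sum_iH_i^*H_i=\begin{pmatrix}\sigma^2&p^*\\p&S+\mathbf A^*\mathbf A\end{pmatrix}.$$
We have $|S|=|C|$ and $\operatorname{tr}(S\mathbf A^*\mathbf A)=\sum_{i,k}|A_i\bar f_k|^2$. Since $A_i$ is symmetric, $\bar p=\sum_iA_i\bar f_i$. Expanding the squared norm gives (3.1). ∎

In particular $\kappa\ge0$, and every entry of $\mathbf A$ is at most $\kappa^{1/4}$ in modulus. Both statements pass to $L^4$-limits. Hence $\kappa(F)=0$ forces all coefficients of degree at least two to vanish. Conversely, linear functionals are Gaussian. This proves the first assertion of both theorems.

### 3.2. Two Stein identities of second order

Let $G_k$ be obtained from $F_k$ by dividing its homogeneous part of degree $q$ by $q$, for each $q$. By Euler's identity, $F_k=\sum_jz_j\partial_jG_k$. Define
$$\Gamma_{ik}=\sum_j\partial_jF_i\,\overline{\partial_jG_k},\qquad Y=\Gamma-C,$$
$$\Xi_{lk}=\sum_{j,m}(z_j-\bar\partial_j)(\bar z_m-\partial_m)\big[\partial_jG_l\,\overline{\partial_mG_k}\big],\qquad R_{lk}=F_l\bar F_k-C_{lk}-\Xi_{lk}.$$
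The matrix $\Gamma$ is the complex form of the Stein kernel in (1.1).

**Lemma 3.5.** There is a decomposition $Y=U+\Theta$, where the entries of $U$ are polynomials in $\bar z$ alone, such that
$$\|U\|^2\le9|C|\sqrt\kappa,\qquad\|\Theta\|^2\le10\kappa.$$
Moreover, $\|R\|^2\le101\kappa$.

*Proof.* Define
$$(B_k)_{\alpha\mu}=\frac{|\mu|}{|\alpha|+|\mu|}(A_k)_{\alpha\mu},\qquad B_k'=A_k-B_k,$$
and stack these matrices into $\mathbf B$ and $\mathbf B'$. Lemma 2.3, applied to $\mathbf A$ and to its transpose, and (3.1) give
$$\|\mathbf B\|_4,\ \|\mathbf B'\|_4\le3\|\mathbf A\|_4\le3\kappa^{1/4}.$$
Since $H(G_k)_{\alpha\mu}=(H_k)_{\alpha\mu}/(|\alpha|+|\mu|)$ for $(\alpha,\mu)\ne(0,0)$,
$$H(G_k)\Lambda=\begin{pmatrix}0&f_k^T\\0&B_k\end{pmatrix},\qquad\Lambda H(G_k)=\begin{pmatrix}0&0\\f_k&B_k'\end{pmatrix}.$$
Lemma 2.2 now yields
$$Y_{ik}=J\begin{pmatrix}0&f_i^TB_k^*\\A_i\bar f_k&A_iB_k^*\end{pmatrix},\qquad R_{lk}=J\begin{pmatrix}0&f_l^TA_k^*\\A_l\bar f_k&A_lA_k^*-B_l'B_k'^*\end{pmatrix}.$$
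In the second formula, the term $f_lf_k^*$ of $H_lH_k^*$ has cancelled against the same term in $\Xi_{lk}$.

Let $U_{ik}$ be the contribution of the top row to $Y_{ik}$. It involves only the polynomials $h_{0\beta}=\bar z^\beta/\sqrt{\beta!}$. Using (3.1), we get
$$\|U\|^2=\operatorname{tr}(S\mathbf B^*\mathbf B)\le|C|\,\|\mathbf B\|_4^2\le9|C|\sqrt\kappa,$$
$$\|\Theta\|^2\le\kappa/2+|\mathbf A\mathbf B^*|^2\le10\kappa,$$
$$\|R\|^2\le\kappa+\big(\|\mathbf A\|_4^2+\|\mathbf B'\|_4^2\big)^2\le101\kappa.\qquad∎$$

The term $U$ may really be of size $\kappa^{1/4}$. To deal with it, we introduce the following operators on functions of $\zeta\in\mathbb C^d$:
$$b_k=\bar\zeta_k-\sum_iC_{ik}\partial_i,\qquad\bar b_k=\zeta_k-\sum_i\bar C_{ik}\bar\partial_i.$$
They commute with one another, and $b_k$ commutes with every $\partial_i$.

**Proposition 3.6.** Let $g$ and $h$ be $C^2$ functions on $\mathbb C^d$, bounded together with their first two derivatives. Then, with all functions of $\zeta$ evaluated at $F$,
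$$E[b_kb_lh]=\sum_iE[\Theta_{ik}\,b_l\partial_ih]+\sum_{i,j}E[U_{ik}Y_{jl}\,\partial_i\partial_jh],\tag{3.2}$$
$$E[b_k\bar b_lg]=E[R_{lk}\,g]+\sum_{i,j}E[Y_{ik}\bar Y_{jl}\,\partial_i\bar\partial_jg].\tag{3.3}$$

*Proof.* Let $Q$ be a polynomial in $\bar z$, and let $u$ be $C^1$ with polynomially bounded derivatives. The operator $\partial_j$ annihilates $Q$, $\bar F$ and $\overline{\partial_jG_k}$. So (2.2) and $\bar F_k=\sum_j\bar z_j\overline{\partial_jG_k}$ give
$$E[Q\bar F_k\,u]=\sum_iE[Q\,\Gamma_{ik}\,\partial_iu],\qquad\text{that is,}\qquad E[Q\,b_ku]=\sum_iE[Q\,Y_{ik}\,\partial_iu].\tag{3.4}$$
Taking $Q=1$ and $u=b_lh$, we obtain $E[b_kb_lh]=\sum_iE[Y_{ik}\,b_l\partial_ih]$. Split $Y=U+\Theta$ and apply (3.4) again, with $Q=U_{ik}$ and $u=\partial_ih$. This proves (3.2).

For (3.3), expand
$$b_k\bar b_lg=(\zeta_l\bar\zeta_k-C_{lk})g-\sum_j\bar C_{jl}\bar\zeta_k\bar\partial_jg-\sum_iC_{ik}\zeta_l\partial_ig+\sum_{i,j}C_{ik}\bar C_{jl}\partial_i\bar\partial_jg.$$
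Apply (3.4) with $Q=1$, and its complex conjugate, to the two middle terms. This gives
$$E[b_k\bar b_lg]=E[(F_l\bar F_k-C_{lk})g]+\sum_{i,j}E\big[(Y_{ik}\bar Y_{jl}-\Gamma_{ik}\bar\Gamma_{jl})\,\partial_i\bar\partial_jg\big].$$
Since $F$ is holomorphic, the mixed derivatives of $g(F)$ contain no second derivatives of $F$:
$$\bar\partial_a\partial_m[g(F)]=\sum_{i,j}(\partial_i\bar\partial_jg)(F)\,\partial_mF_i\,\overline{\partial_aF_j}.$$
Two integrations by parts therefore show that
$$E[\Xi_{lk}\,g]=\sum_{i,j}E[\Gamma_{ik}\bar\Gamma_{jl}\,\partial_i\bar\partial_jg],$$
and (3.3) follows. ∎

Put $\rho=|C|+\sqrt\kappa$. By Lemma 3.5, $\|U\|^2$ and $\|Y\|^2$ are at most $c\rho\sqrt\kappa$. For arrays $g=(g_{kl})$ and $h=(h_{kl})$ of functions as above, the Cauchy–Schwarz inequality now gives
$$\Big|\sum_{k,l}E[b_k\bar b_lg_{kl}]\Big|\le c\sqrt\kappa\,\big(\sup|g|+\rho\sup|\partial\bar\partial g|\big),\tag{3.5}$$
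$$\Big|\sum_{k,l}E[b_kb_lh_{kl}]\Big|\le c\sqrt\kappa\,\big(\sigma\sup|\partial h|+\rho\sup|\partial\partial h|\big).\tag{3.6}$$

### 3.3. Proof of Theorem 3.2 and Corollary 3.3

Let $\varphi$ be as in a). Put $T_r\varphi(\zeta)=E\varphi(r\zeta+\sqrt{1-r^2}\,Z)$ and $\Phi(r)=E[T_r\varphi(F)]$. Gaussian integration by parts and the relation $\partial_iT_r=rT_r\partial_i$ give
$$\frac{d}{dr}T_r\varphi=\sum_k\big(b_kT_r\bar\partial_k\varphi+\bar b_kT_r\partial_k\varphi\big).$$
Since $T_0$ maps to constants and $F$ is centered, $\Phi'(0)=0$. Hence
$$E\varphi(F)-E\varphi(Z)=\int_0^1(1-r)\Phi''(r)\,dr.\tag{3.7}$$
Differentiating a second time,
$$\Phi''(r)=2\operatorname{Re}\sum_{k,l}E\big[(b_k\bar b_lT_r\bar\partial_k\partial_l\varphi+b_kb_lT_r\bar\partial_k\bar\partial_l\varphi)(F)\big].$$
Let $m_k(r)=\sup|T_rD^k\varphi|$. By (3.5) and (3.6),
$$|\Phi''(r)|\le c\sqrt\kappa\,\big(m_2(r)+\sigma m_3(r)+\rho\,m_4(r)\big).$$
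Part a) follows because $m_k(r)\le M_k$.

For b), mollification allows us to assume that $\varphi$ is 1-Lipschitz and as in a). By (2.1), $m_k(r)\le c(\lambda(1-r^2))^{-(k-1)/2}$. These functions are integrable against $(1-r)\,dr$ for $k\le4$, so
$$d_W(F,Z)\le c\sqrt\kappa\,\big(\lambda^{-1/2}+\sigma\lambda^{-1}+\rho\lambda^{-3/2}\big).$$
Note that $\lambda\le|C|$ and $\sigma^2\le|C|^2/\lambda$. This proves b) when $\sqrt\kappa\le\lambda$. Otherwise, use $d_W(F,Z)\le2\sigma\le2\sigma\sqrt\kappa/\lambda$. ∎

To prove the corollary, let $s=\sum_i\sqrt{\kappa(F_i)}$. The scalar case of (3.1) reads $\kappa(F_i)=\|A_i\|_4^4+4|A_i\bar f_i|^2$. Hence
$$\|\mathbf A\|_4^2\le s,\qquad\sum_{i,k}|A_i\bar f_k|^2\le|C|\,s,\qquad\Big|\sum_iA_i\bar f_i\Big|\le s/2.$$
It follows that
$$\kappa(F)\le\tfrac32s^2+2|C|\,s,$$
and this extends to all centered $F\in(\mathcal H^4)^d$.

Under the hypothesis of the corollary, we thus have $\kappa(F_n)\to0$. Smooth a 1-Lipschitz function with a Gaussian of covariance $t^2I$, and apply part a) together with (2.1). This gives $\limsup d_W(F_n,Z_n)\le2t\sqrt d$ for every $t>0$. For the converse, pass to subsequences along which $C_n$ converges and use uniform integrability. ∎

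### 3.4. Proof of Theorem 3.1

It remains to prove the total variation bound. We may assume $\kappa\le1$. Let $\gamma(\zeta)=\pi^{-1}e^{-|\zeta|^2}$. Since $d=1$ and $C=1$,
$$b\bar bg=\gamma^{-1}\partial\bar\partial(\gamma g),\qquad b^2h=\gamma^{-1}\partial^2(\gamma h).$$
Fix a real $\varphi\in C_c^\infty(\mathbb C)$ with $|\varphi|\le1$. We will construct $\psi,g,h\in C_c^\infty(\mathbb C)$ such that
$$\varphi=\psi+b\bar bg+2\operatorname{Re}b^2h,\qquad|D\psi|+|g|+|\partial\bar\partial g|+|\partial h|+|\partial^2h|\le c.\tag{3.8}$$
Integrating the first relation against $\gamma$ gives $E\varphi(Z)=E\psi(Z)$. Theorem 3.2b), (3.5) and (3.6) then yield $|E\varphi(F)-E\varphi(Z)|\le c\sqrt\kappa$, which is the claim.

*Step 1: the decomposition.* Let $\theta$ be a fixed smooth radial probability density supported in the unit disc, and put
$$k=\frac2\pi\big(\log|\cdot|-\theta*\log|\cdot|\big).$$
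Then $\partial\bar\partial k=\delta_0-\theta$. The function $k$ vanishes outside the unit disc, and $|k(x)|+|Dk(x)|\le c/|x|$. Put
$$\ell_\eta=(1+|\eta|^2)^{-1/2},\qquad\theta_\eta(x)=\ell_\eta^{-2}\theta(x/\ell_\eta),\qquad\nu(d\eta)=\varphi(\eta)\gamma(\eta)\,d\eta.$$
For $s\in[0,1]$ and $j=1,2$, define
$$V(\zeta)=\int k\Big(\frac{\zeta-\eta}{\ell_\eta}\Big)\nu(d\eta),\qquad w_s(\zeta)=\int\theta_\eta(\zeta-s\eta)\,\nu(d\eta),$$
$$K_j(\zeta)=\int_0^1(1-s)\int\eta^j\bar\eta^{2-j}\,\theta_\eta(\zeta-s\eta)\,\nu(d\eta)\,ds.$$
These functions are smooth and compactly supported. For $V$, note that the singular part of its kernel is $\frac2\pi\log|\zeta-\eta|$, which is convolved with a smooth function.

We have $\varphi\gamma=\partial\bar\partial V+w_1$. Taylor's formula in $s$ gives
$$w_1=w_0+w_0'+2\partial\bar\partial K_1+2\operatorname{Re}\partial^2K_2,$$
where the prime denotes the derivative in $s$. So the first relation in (3.8) holds with
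$$\psi=(w_0+w_0')/\gamma,\qquad g=(V+2K_1)/\gamma,\qquad h=K_2/\gamma.$$
The function $\psi$ is supported in the unit disc, and $|D\psi|\le c\int\ell_\eta^{-5}\gamma(\eta)\,d\eta\le c$.

*Step 2: comparison of the weights.* Suppose that $|\zeta-s\eta|\le\ell_\eta$. Then $|\zeta|^2\le s|\eta|^2+3$. Also, $\eta\mapsto1/\ell_\eta$ is 1-Lipschitz. Hence
$$\gamma(\eta)\le e^3e^{-(1-s)|\eta|^2}\gamma(\zeta),\qquad\ell_\eta\le2\ell_\zeta,\qquad\text{and}\quad\ell_\zeta\le4\ell_\eta\ \text{ if }s\ge\tfrac12.\tag{3.9}$$
We will also use $|D^m(1/\gamma)(\zeta)|\le c\,\ell_\zeta^{-m}/\gamma(\zeta)$ for $m\le2$.

*Step 3: bounds for $V$.* By (3.9) with $s=1$ and the bounds on $k$,
$$|V(\zeta)|\le c\,\ell_\zeta^2\gamma(\zeta),\qquad|DV(\zeta)|\le c\,\ell_\zeta\gamma(\zeta),\qquad|w_1(\zeta)|\le c\,\gamma(\zeta).$$
Therefore $|\partial\bar\partial V|=|\varphi\gamma-w_1|\le c\gamma$. The product rule gives $|V/\gamma|+|\partial\bar\partial(V/\gamma)|\le c$.

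*Step 4: bounds for $K_j$.* For $m\le2$, the product rule and (3.9) give
$$|D^m(K_j/\gamma)(\zeta)|\le c\int_0^1(1-s)\int_{|\zeta-s\eta|\le\ell_\eta}\ell_\eta^{-6}e^{-(1-s)|\eta|^2}\,d\eta\,ds.$$
The range $s\le\frac12$ contributes at most $c$. For $s\ge\frac12$, the point $\eta$ lies in the disc of radius $4\ell_\zeta$ around $\zeta/s$, and $\ell_\zeta/4\le\ell_\eta\le2\ell_\zeta$. This range therefore contributes at most
$$c\,\ell_\zeta^{-4}\int_0^1(1-s)\exp\Big(-\frac{1-s}{4\ell_\zeta^2}\Big)ds\le c.$$
This proves (3.8) and the theorem. ∎

## 4. The case of Dirichlet polynomials

Let $X$ be a Steinhaus random multiplicative function: it is completely multiplicative, and its values at the primes are independent and uniform on the unit circle. Consider a finite sum
$$S=\sum_na_nX(n),\qquad\sum_n|a_n|^2=1.$$
Its law is the limiting distribution of the Dirichlet polynomial $\sum a_nn^{-it}$ for $t$ uniform in a long interval.

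Fix $y\ge2$. Call $n$ *good* if it has a prime factor larger than $y$ and is not divisible by the square of any such prime. With $\tau$ the divisor function, put
$$\delta_1=\sum_{n\text{ not good}}|a_n|^2\tau(n),\qquad\delta_2=\sum_{p>y}\Big(\sum_{p\mid n}|a_n|^2\tau(n)\Big)^2.$$

**Theorem 4.1.** With $Z\sim\mathcal{CN}(0,1)$, we have $E|S|^4\ge2-c(\sqrt{\delta_1}+\delta_2)$ and
$$d_W(S,Z)\le c\Big(\big|E|S|^4-2\big|^{1/2}+\delta_1^{1/4}+\delta_2^{1/4}\Big).$$

*Proof.* Both claims are trivial unless $\delta_1$ and $\delta_2$ are small, so assume that they are.

*Step 1: a moment bound.* We need a variant of the hypercontractive inequality for Dirichlet polynomials (see [3]). Let $\xi$ be completely multiplicative with independent values at the primes, standard complex Gaussian on a set $\Pi$ and Steinhaus elsewhere. Suppose that $u_n$ is finitely supported and vanishes whenever $p^2\mid n$ for some $p\in\Pi$. Then
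$$E\Big|\sum u_n\xi(n)\Big|^4\le\Big(\sum|u_n|^2\tau(n)\Big)^2.\tag{4.1}$$
Indeed, the left side equals $\sum_mE|\xi(m)|^2\,|\sum_{nn'=m}u_nu_{n'}|^2$. By the Cauchy–Schwarz inequality, it suffices to show that
$$E|\xi(m)|^2\sum_{nn'=m}\frac1{\tau(n)\tau(n')}\le1,$$
where $n$ and $n'$ are not divisible by $p^2$ for $p\in\Pi$. This expression is multiplicative in $m$. At $p^k$ with $p\notin\Pi$, it equals $\sum_{j=0}^k\frac1{(j+1)(k-j+1)}\le1$. For $p\in\Pi$, it equals $1$ at $p$ and $1/2$ at $p^2$, and it vanishes at higher powers.

*Step 2: Gaussian replacement.* Let $S'$ be the sum over good $n$. By (4.1), $\|S-S'\|_{L^4}\le\sqrt{\delta_1}$. Let $G$ be obtained from $S'$ by replacing the $X(p)$, $p>y$, with independent standard complex Gaussians.

We make these replacements one at a time, following Lindeberg's method as in [15]. At the prime $p$, the sum has the form $P+\xi(p)Q$, with $(P,Q)$ independent of $\xi(p)$. By (4.1), $E|Q|^4$ is at most the $p$th term of $\delta_2$. Steinhaus and Gaussian variables have the same moments up to order three, so Taylor's formula gives
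$$|E\varphi(S')-E\varphi(G)|\le c\,\delta_2\sup|D^4\varphi|.$$
Taking $\varphi=|\cdot|^4$ gives $\big|E|S'|^4-E|G|^4\big|\le c\delta_2$. Smoothing at scale $\delta_2^{1/4}$ and using (2.1) gives $d_W(S',G)\le c\delta_2^{1/4}$.

*Step 3: conditioning.* Given $(X(p))_{p\le y}$, the variable $G$ is a centered holomorphic Gaussian polynomial. Let $v$ be its conditional variance and $\kappa'$ its conditional fourth cumulant. By Theorem 3.2, $\kappa'\ge0$. Moreover, $1-\delta_1\le Ev\le1$ and
$$E\kappa'+2\operatorname{Var}v=E|G|^4-2(Ev)^2.\tag{4.2}$$
Thus $E|G|^4\ge2(1-\delta_1)^2$, and Step 2 gives the first claim.

For the second claim, we may assume that $e:=|E|S|^4-2|+\sqrt{\delta_1}+\delta_2\le1$. Then (4.2) and Step 2 give $E\kappa'+E(v-1)^2\le ce$. On $\{v\ge1/4\}$, Theorem 3.2b) bounds the conditional Wasserstein distance from $G$ to $\sqrt v\,Z$ by $c\sqrt{\kappa'}$. On the complement, this distance is at most $2\sqrt v\le2|v-1|$. Finally, $E|\sqrt v-1|\le E|v-1|$. So $d_W(G,Z)\le c\sqrt e$, and Step 2 completes the proof. ∎

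**Corollary 4.2.** Fix $\vartheta<1/2$. For each $N$, let $a_1,\dots,a_N$ be complex numbers, possibly depending on $N$, with $|a_n|\le1$ and
$$M:=\sum_{n\le N}|a_n|^2\ge N\exp\big(-\vartheta\sqrt{\log N\log\log N}\big).$$
Put $S_N=M^{-1/2}\sum_{n\le N}a_nX(n)$. Then $\liminf E|S_N|^4\ge2$. If $E|S_N|^4\to2$, then $S_N$ converges in law to $\mathcal{CN}(0,1)$.

*Proof.* Let $L=\sqrt{\log N\log\log N}$ and $y=e^L$. We show that $\delta_1,\delta_2\to0$ for the normalized coefficients.

We have $\sum_{n\le N,\,q\mid n}\tau(n)\le\tau(q)(N/q)(1+\log N)$. Hence
$$\delta_2\le c\,(N/M)^2(\log N)^2/y\to0.$$
Similarly, the integers divisible by some $p^2$ with $p>y$ contribute at most $c(N/M)(\log N)/y\to0$ to $\delta_1$.

The remaining integers that are not good have no prime factor above $y$. By [6], their number is $Nu^{-u+o(u)}$ with $u=\log N/\log y$, which equals $Ne^{-(1/2+o(1))L}$. For fixed $k$, Hölder's inequality and the bound $\sum_{n\le N}\tau(n)^k\ll_kN(\log N)^{2^k-1}$ show that they contribute at most
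$$\exp\big((\vartheta-\tfrac12(1-\tfrac1k)+o(1))L\big)$$
to $\delta_1$. This tends to zero if $k$ is large enough. ∎

**Remark 4.3.** For $a_n\in\{0,1\}$ and $\vartheta=1/3$, the central limit theorem is due to Soundararajan and Xu [21, Theorem 1.1]. There, positivity of the coefficients lets the fourth moment control the sums that arise in the martingale method. For complex coefficients, their Theorem 3.1 requires separate estimates over quadruples with constrained largest prime factors. Corollary 4.2 needs only the fourth moment itself. As in [21], one may first discard coefficients of total squared mass $o(M)$.

Some condition on the support is necessary. The Rudin–Shapiro polynomials in $X(2)$ have unimodular coefficients, and their normalized fourth moments tend to $4/3$ [14].

## 5. Examples

### 5.1. The square root is optimal

Let $F_\varepsilon=(z_1+\varepsilon z_1^4)/\sqrt{1+24\varepsilon^2}$. Then $\kappa(F_\varepsilon)=384\varepsilon^2+O(\varepsilon^4)$. For real $\varphi\in C_c^\infty$, formula (2.2) gives
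$$\frac{d}{d\varepsilon}E\varphi(F_\varepsilon)\Big|_{\varepsilon=0}=2\operatorname{Re}E\big[(\bar z_1z_1^4-4z_1^3)\varphi(z_1)\big],$$
which is non-zero for a suitable $\varphi$. Hence both $d_{TV}(F_\varepsilon,Z)$ and $d_W(F_\varepsilon,Z)$ are of exact order $\sqrt{\kappa(F_\varepsilon)}$ as $\varepsilon\to0$.

The law of $F_\varepsilon$ is invariant under rotation by $2\pi/3$, and $EF_\varepsilon^3=0$. So all its moments of order at most four are Gaussian, except $E|F_\varepsilon|^4$. For a real multiple integral of fixed order, a vanishing third moment would give a rate linear in $\kappa$ [17]. No such improvement is possible here.

### 5.2. The quantity $\Delta_\Gamma$ need not be the optimal rate

Let $P_m=m^{-1/2}\sum_{j=2}^{m+1}z_{2j-1}z_{2j}$ and
$$F=(1+\varepsilon z_2)z_1+(1-\varepsilon z_2)P_m.$$
Then $E|F|^2=2+2\varepsilon^2$. Conditioning on $z_2$ shows that $\kappa(F)\to8\varepsilon^4$ as $m\to\infty$. On the other hand,
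$$G=z_1+\tfrac12P_m+\varepsilon z_2\big(\tfrac12z_1-\tfrac13P_m\big),$$
so $E[\Gamma z_2]=\varepsilon(\frac12-\frac23)$ and $\operatorname{Var}\Gamma\ge\varepsilon^2/36$.

For large $m$, the bound (1.1) is therefore at least of order $\varepsilon$, while Theorem 3.1 shows that the distance to the Gaussian is $O(\varepsilon^2)$.

### 5.3. The role of the two hypotheses

Holomorphy cannot be dropped. Let $W$ be the real non-Gaussian polynomial of [2, Theorem 1.1(ii)], normalized so that $EW^2=1$ and $EW^4=3$, and let $W'$ be an independent copy. Then $F=(W+iW')/\sqrt2$ is centered with $EF^2=0$, $E|F|^2=1$ and $E|F|^4=2$, but it is not Gaussian.

Nor can the Gaussian measure be replaced by the uniform measure on a sphere, however large the dimension. Aleksandrov [1] constructed non-constant inner functions on the ball of $\mathbb C^n$. After composition with a Möbius map, such a function is holomorphic, centered and of modulus one almost everywhere on the sphere. Its fourth absolute moment is therefore $1$.
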